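# Exact aging function and compaction front in the Tetris model of granular media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the microscopic rules the long time dynamics of the Tetris lattice gas, shaken at constant amplitude $\Gamma$ in a deep container of fixed width. The smallest mobile defect is a chain of four vacancies. As a consequence a pile of height $H$ has relaxation time $T=e^{4H/\Gamma}$, to leading exponential order. Whatever its preparation, it is close packed down to depth $(\Gamma/4)\ln t$ at time $t$. For piles whose initial vacancies are well separated we obtain the two time density correlation exactly. In a uniform pile it equals $\ln(T/t)/\ln(T/t')$. The law $\ln t'/\ln t$, proposed on numerical grounds by Nicodemi and Coniglio, holds exactly in these piles for the density gained by the compacted layer, but not for the bulk density.

---

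A gently vibrated box of grains keeps compacting over many decades of time [1], and like a glass it ages while doing so. Nicodemi and Coniglio [2] measured this aging in two frustrated lattice gases, one of them the Tetris model [3], through the correlation of the bulk density,

$$C(t,t')=\frac{\langle\rho(t)\rho(t')\rangle-\langle\rho(t)\rangle\langle\rho(t')\rangle}{\langle\rho(t')^2\rangle-\langle\rho(t')\rangle^2},\qquad t\ge t'. \tag{1}$$

Their Monte Carlo data were fitted by

$$C(t,t')=c_\infty+(1-c_\infty)\,\frac{\ln[(t'+t_s)/\tau]}{\ln[(t+t_s)/\tau]}, \tag{2}$$

and they inferred that $C$ depends asymptotically on $\ln t'/\ln t$ alone. Later simulations found similar behaviour in a random Tetris model [4], but $t'/t$ scaling in the parking lot model [5]. Analytical work has relied on mean field equations [3,6] or on rates postulated to decrease exponentially with depth [7]. To our knowledge no aging function has been derived for the Tetris model itself.

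In this paper we give such a derivation, with no approximation of the dynamics. We obtain the relaxation time and a compaction front for arbitrary preparations. For piles with separated vacancies we then obtain the whole history of the density, and from it $C(t,t')$.

The sites of the model are the points $(i,j)$ of a square lattice, with $(i,j)\equiv(i+W,j-W)$. The height is $y=i+j$, so each row has $W$ sites. A grain lies along $e_1$ or $e_2$, and two grains lying along $e_a$ cannot occupy sites that differ by $e_a$. A grain hops to each lower neighbour at rate $1$ and to each upper neighbour at rate $x=e^{-1/\Gamma}$. It rotates at rate $1$ if at least three of its neighbours are empty. Moves that produce an overlap are rejected.

There are two close packings, or *crystals*, in which the orientation alternates from row to row. The floor, $y\le0$, is a fixed piece of the crystal that has $e_2$ on even rows. There is no lid. With $N$ grains we put $H=\lceil N/W\rceil$ and call $H-y$ the *depth* of row $y$. The potential energy, measured from its minimum, is

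$$E=\sum_{\text{vacancies},\ y<H}(H-y)+\sum_{\text{grains},\ y>H}(y-H). \tag{3}$$

The dynamics obeys detailed balance with respect to $\pi\propto x^E$. The *overburden* of a site is the number of grains in higher rows, divided by $W$.

We fix $W\ge8$ and $\Gamma_{\max}$, allow any $0<\Gamma\le\Gamma_{\max}$, and take $H$ large. The letter $c$ denotes constants that depend only on $W$ and $\Gamma_{\max}$ and may change from line to line. We set

$$\xi(t)=\frac\Gamma4\ln t,\qquad T=e^{4H/\Gamma},\qquad \kappa=1+\Gamma\ln H. \tag{4}$$

Since $x^\kappa=x/H$, any power of $H$ is at most $x^{-c\kappa}$. Our results are the following.

**(I)** *The relaxation time (inverse spectral gap) satisfies*

$$\Gamma\ln\tau_{\rm rel}=4H+O(\kappa). \tag{5}$$

*Start from any configuration with $E\le H^3$, which includes every poured pile. For $t\ge1$, the expected fraction of $[0,t]$ during which some vacancy has overburden between $c\kappa$ and $\xi(t)-c\kappa$ is at most $H^{-10}$.*

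For the next two results, order the sites row by row. Call a pile *$R$-spaced* if its grains continue the crystal of the floor in this order, except for vacancies that are at least $R$ rows from each other, from the floor and from the top row. Let $d_k$ be their overburdens. Let $V(t)$ be the number of vacancies in the lowest $H-\ell$ rows, where $\ell=\lceil H^{3/4}\rceil$. The bulk density $\rho(t)$ is the occupied fraction of these rows.

**(II)** *There is a constant $a$ such that, for any $R$-spaced pile with $R\ge a\kappa$, the following holds with probability at least $1-H^{-10}$, simultaneously for all $1\le t\le T$. No vacancy with $d_k>\xi(t)+c\kappa$ has moved, and*

$$V(t)=\#\{\text{initial vacancies in the lowest } H-\ell \text{ rows with } d_k>\xi(t)\}+O(H^{1/4}). \tag{6}$$

A random pile is built as follows. Take $N=WH$, $a\kappa\le R\le H^{1/5}$, and a continuous profile $p:[0,1]\to(0,1)$. Independently for $j=2,\dots,\lfloor H/R\rfloor-1$, skip one site with probability $p(jR/H)$ just before laying the last $jWR$ grains. At fixed $\Gamma$ the spacing need only be of order $\ln H$. For weak shaking, with $\Gamma\ln H$ bounded, the vacancy density can stay finite.

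**(III)** *Let $t=T^s$ and $t'=T^{s'}$, with fixed $0<s'\le s<1$ and $s'\ge1/R$. As $H\to\infty$,*

$$1-\langle\rho(t)\rangle\sim\frac1{WR}\int_s^1p\,d\lambda,\qquad C(t,t')\to\frac{G(s)}{G(s')},\qquad G(s)=\int_s^1p(1-p)\,d\lambda . \tag{7}$$

*For constant $p$ this gives*

$$C(t,t')\to\frac{\ln(T/t)}{\ln(T/t')}. \tag{8}$$

*For constant $p$, let $V_0$ be the initial number of vacancies and $\Delta(t)=[V_0-V(t)]/W\xi(t)$ the density gained by the compacted layer. Its correlation, normalized as in (1), satisfies*

$$C_\Delta(t,t')\to\frac{\ln t'}{\ln t}. \tag{9}$$

The proof has a geometrical part, steps (A)–(D), and a dynamical part, steps (E)–(H). The use of a mobile cluster of vacancies to build paths comes from the theory of kinetically constrained lattice gases [8].

**(A)** We first rewrite the constraint. From each site $b$ of an even row draw arrows to $b\pm e_1$, and from each site of an odd row draw arrows to $b\pm e_2$. Their endpoints are the *heads* of $b$: $b^+$ one row up and $b^-$ one row down. A grain is *aligned* if it has the orientation that the crystal prescribes for its site, and *misaligned* otherwise. Every move turns one kind into the other.

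The non-overlap rule says exactly that *no arrow leads from a misaligned grain to an aligned one*. The same holds, with arrows reversed, if the other crystal is taken as reference. Five facts follow.

(A1) The arrows between two consecutive rows form a single loop. Hence two consecutive full rows belong to one crystal.

(A2) Following the arrows up or down from a misaligned grain, one meets a vacancy before any aligned grain. The downward arrows form $W$ disjoint vertical *zigzags*. So a full misaligned row has at least $W$ vacancies beneath it.

(A3) A lowest misaligned grain above a full aligned row, at a site $b$, can always hop to $b^-$. Indeed $b^-$ is empty, and the other site pointing to it is lower. Likewise a highest misaligned grain can hop to $b^+$. We call these moves *dropping* and *lifting*.

(A4) Deleting grains never forbids a move of the others. A sequence of moves thus remains valid if some grains are treated as *ghosts*, that is, as vacancies.

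(A5) If all other sites within lattice distance two of a vacancy hold aligned grains, filling the vacancy changes no rate.

**(B)** Four vacancies are mobile. Among aligned grains, a grain can pass through an empty site $b$, from one neighbour to another, provided both heads of $b$ are empty while it sits there. Label a zigzag so that $z_{k-1}=z_k^-$, and put $w_{k+1}=z_k^+$. The neighbours of $z_k$ are $z_{k\pm1}$ and $w_{k\pm1}$. A vacancy can therefore be moved as follows:

$$z_{k-1}\to w_{k+1}\ \ \text{if } z_k \text{ is empty};\qquad w_{k-1}\to w_{k+1}\to z_{k+1}\ \ \text{if } z_k,z_{k-1}\text{ are empty}. \tag{10}$$

Suppose $z_0,\dots,z_3$ are empty. The sequence $z_0\to w_2\to w_4\to z_4$ raises this chain by one row, and its reverse lowers it.

Suppose $z_0,\dots,z_4$ are empty. The sequences $z_0\to w_2\to w_4$, then $z_1\to w_3\to w_5\to z_5$, then $w_4\to w_6\to z_6$ raise the chain by two rows. No site below $z_0$ is used.

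Say that grains are *packed on row $y$* if they are aligned and fill the sites above $y$ in order. We obtain the following.

*Packing lemma. Let all grains in rows $\ge y$ be aligned, and let $n$ of them lie in the $h$ rows above $y$, with none higher. They can be packed on row $y$ in at most $c(h+1)(n+1)$ moves. Rows $\le y$ are not changed, and $E$ never exceeds its initial value by more than $4n/W+c$.*

To prove it, note that a highest aligned grain can hop twice upwards along its own axis. It then has no neighbours, and moves and rotates freely. A bounded number of top grains can thus be carried, one by one, to standard well separated positions. Reversing such moves connects, in at most $c$ steps, any two aligned arrangements that differ only in a bounded number of top rows.

Now proceed downwards. Assume the grains above row $y'>y$ are packed on it. While they fill at least twenty rows, take a vacancy of row $y'$ and create a chain of four on its zigzag by surface moves. Lower the chain until it meets the vacancy, raise the resulting chain of five, and dissolve it at the surface. This round costs at most $4n/W+c$ and ends at a lower energy. When fewer than twenty rows remain, surface moves suffice. In this way the grains get packed on row $y'-1$, and the lemma follows by induction.

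**(C)** Three vacancies are not mobile. Consider the infinite crystal with finitely many sites altered, and call a *class* a set of configurations connected by moves. Let $U$ be the set of sites that are empty or hold a misaligned grain. A site $u$ joins $U$ only if its grain rotates, or hops to an empty neighbour whose heads are both in $U\cup\{u\}$.

By dropping, every class contains an aligned configuration. Take the origin on an even row. With at most three vacancies, and up to lattice symmetries, the class contains an aligned configuration in which nothing can move, or one that satisfies $U\subset P$ in one of three ways:

1. $P=\{0,\pm e_1,\pm e_2,\pm2e_2\}$, and at least one of $\pm e_1$ is empty.
2. $P=\{ke_1:-1\le k\le3\}$, and $0,2e_1\in U$.
3. $P=\{0,\pm e_1,w\}$ and $0\in U$. Here $w$ is a vacancy neither in nor adjacent to $\{0,\pm e_1\}$. It is omitted if there are only two vacancies.

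Indeed, if no two vacancies are adjacent, the only possible move is a rotation, which gives case 1. Otherwise we may place two of them at $0$ and $e_1$. A third at $-e_1$ or $\pm e_2$ gives case 1. A third at $e_1\pm e_2$ gives case 1 centred at $e_1$, and a third at $2e_1$ gives case 2. The positions $-e_1\pm e_2$ and $-2e_1$ become mirror images of these after the move $e_1\to-e_1$. All other positions give case 3.

Each case is preserved by the dynamics. A site whose heads both lie outside $P$ cannot receive a misaligned grain. This leaves only $0,\pm e_2$ in case 1, only $0,2e_1$ in case 2, and only $0$ in case 3. No site outside $P$ has three empty neighbours. So $U$ could leave $P$ only through a hop from outside onto a listed site $b$ with both heads in $U$. Such a hop needs one vacancy too many:

- In case 1, with $b=e_2$, the sites $e_2$ and $2e_2$ are empty. So are either $0$ and one of $\pm e_1$, or both of $\pm e_1$.
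- In case 2, with $b=0$, the sites $0,\pm e_1$ are empty, and so is $2e_1$ or $3e_1$.
- In case 3 the sites $0,\pm e_1$ are all empty, although they contain at most two vacancies.

The remaining choices of $b$ are symmetric. The side conditions also persist. In case 1 the sites $\pm e_1$ can be filled only from $0$, and both are empty at that moment. In cases 2 and 3 the sites required to be in $U$ have no neighbour that can hold a misaligned grain, and a grain on them never has three empty neighbours.

Call a class *confined within $c_0$ rows* if each vacancy of any of its configurations lies within $c_0$ rows of a vacancy of any other. We have shown that classes with at most three vacancies are confined within four rows.

Now take four vacancies. If in some configuration they split into two groups more than twelve rows apart, the groups never interact and the class is confined. Otherwise the class has boundedly many configurations up to translation by $(1,1)$. If no two of them are translates, the class is again confined. If two are, the pigeonhole principle and reversibility connect every configuration to an upward translate of itself in at most $c$ moves.

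There is therefore a constant $c_0\ge4$ such that every class of four is either confined within $c_0$ rows or *mobile*. In a mobile class the four stay within $c_0$ rows of each other and have such a raising sequence.

**(D)** We can now say what is needed to penetrate a perfect region. The argument is of the kind used for the East model [9]. Let rows $\le y$ be initially full, and suppose they never contain more than $m\le4$ vacancies. Suppose that at some moment they contain $m$ vacancies, all in rows $\le y-c_0-4$. Then the class of these vacancies is not confined.

To see this, follow the trajectory backwards. The rows between the vacancies and $y$ are aligned, by (A2). No grain can leave row $y$ upwards, since that would create one more vacancy. The $m$ vacancies thus evolve as in the infinite crystal. If confined they would stay in rows $\le y-4$ back to time zero, which is a contradiction.

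For $m\le3$, rows $\le y-c_0-4$ therefore never hold more than $m-1$ vacancies. Iterating, and putting $c_1=3(c_0+4)$, we get:

(D1) A vacancy can reach row $y-c_1$ only after rows $\le y$ have held four vacancies at once.

(D2) If rows $\le y$ never hold five, any four vacancies found together in rows $\le y-c_1$ form a mobile class.

**(E)** We next collect the probabilistic tools. Call a row *defective* if it is below row $H$ and not full, or above row $H$ and not empty. A defective row at distance $m$ from row $H$ contributes at least $m$ to $E$ and has at most $3^W$ states. By (A1), each maximal run of full rows has at most $2^W$ states. Hence for $q<1$

$$\sum_\eta q^{E(\eta)}\le6^W\prod_{m\ge1}(1+6^Wq^m)^2. \tag{11}$$

The same bound holds, up to a constant, if a bounded number of vacancies are prescribed and their depths are left out of $E$. Taking $q=x^{1/20}$ or $q=x$, we find for bounded $m$

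$$\#\{E\le k\}\le cx^{-k/20},\qquad \pi(E\ge k)\le cx^{19k/20},\qquad \pi(m\text{ vacancies at depth}\ge d)\le cN^mx^{md}. \tag{12}$$

The total jump rate is at most $5N$. Comparison with the stationary process gives, for any set $D$ and initial state $\eta_0$,

$$P(\eta_t\in D)\le\frac{\pi(D)}{\pi(\eta_0)},\qquad P(D\text{ is hit by time }t)\le(1+5Nt)\frac{\pi(D)}{\pi(\eta_0)}. \tag{13}$$

Far from equilibrium (13) is too weak, and we combine the path method [10] with entropy production. Suppose each $\eta$ in a set $B$ is given a path of at most $L\le cN^2$ moves, ending at $\phi(\eta)$. Define

$$A=\sup_\zeta\sum_{\eta:\ \text{path visits }\zeta}x^{E(\eta)-E(\zeta)},\qquad \epsilon=\sup_\zeta\sum_{\eta:\ \phi(\eta)=\zeta}x^{E(\eta)-E(\zeta)}. \tag{14}$$

After erasing loops, $f(\eta)^2\le2f(\phi(\eta))^2+2L\sum_{\rm path}(\nabla f)^2$. All rates are at least $x$, so summing against $\pi$ gives

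$$\pi(f^21_B)\le Ax^{-c\kappa}\,\mathcal E(f)+2\sum_{\eta\in B}\pi(\eta)f(\phi(\eta))^2\le Ax^{-c\kappa}\,\mathcal E(f)+2\epsilon\,\pi(f^2), \tag{15}$$

where $\mathcal E$ is the Dirichlet form.

Let $f_t^2$ be the density of the law of $\eta_t$ with respect to $\pi$. The relative entropy decreases at rate at least $4\mathcal E(f_t)$. It starts from $-\ln\pi(\eta_0)$, which is at most $x^{-c\kappa}$ when $E(\eta_0)\le H^3$. Therefore

$$\int_0^tP(\eta_{t_1}\in B)\,dt_1\le Ax^{-c\kappa}+2\epsilon t. \tag{16}$$

**(F)** We now prove (I). Let $E_y$ be the energy that would be released by packing the grains above row $y$ on that row. It does not decrease when $y$ is lowered, and $E_0=E$. Let $K$ be an integer of order $\kappa$, fixed below. Let $B_n$ be the set of configurations in which $E_y\ge K$ for some $y\ge0$ with at most $n$ grains above it.

For $\eta\in B_n$, let $y_1$ be the highest level with $E_{y_1}\ge K$, and let $n_1\le n$ be the number of grains above it. We build a path in one of two ways.

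First suppose that rows $y'-1$ and $y'$ are full for some $y'\ge0$ in $[y_1-2W,y_1]$. Take their crystal as reference, drop all misaligned grains above them, and pack on row $y'$. The energy falls by at least $K$.

Otherwise put $y=y_1-2W\ge1$. If there is a pair of consecutive full rows above $y_1$, take the lowest such pair as reference and drop all misaligned grains above it. Then lift the remaining misaligned grains in rows $\ge y$, highest first, and pack on row $y$.

There are at most $cK$ lifts. Indeed $E_{y_1+1}<K$, so either rows $y_1+2$ and $y_1+3$ are full, or fewer than $W(K+3)$ grains lie above $y_1+1$. The rows $y+1,\dots,y_1$ contain at least $W$ vacancies, so $E_y\ge K+n_1$. At most $W$ grains are lifted out of row $y$, and adding them to the packing costs at most $n_1+c$. The energy thus falls by at least $K-c$.

In both cases the energy rises along the path by at most $4n/W+cK$, and rows below $y_1-2W$ are untouched. Given a configuration $\zeta$ on the path, its highest grain leaves at most $cN$ choices for $y_1$. There are then $c$ choices for rows $y_1-2W,\dots,y_1+1$ of $\eta$. By (12) there are $cx^{-K/20}$ choices for the rows above them. Hence $\epsilon\le cNx^{19K/20-c}$. Taking $K$ to be a large enough multiple of $\kappa$, we obtain

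$$A\le x^{-4n/W-c\kappa},\qquad \epsilon\le H^{-20}. \tag{17}$$

A vacancy with overburden between $K+1$ and $n/W-1$ puts the configuration in $B_n$. Inserting (17) in (16), with $n/W=\xi(t)-c\kappa$, proves the second part of (I).

For the upper bound in (5), let $g$ be the configuration packed on the floor, and apply (15) to $f-f(g)$. On $B_N=\{E\ge K\}$ use (17). If $E<K$, all rows at depth $\ge K$ are full, so dropping and packing lead to $g$ with $A\le x^{-c\kappa}$. For these paths the endpoint term vanishes. Adding the two inequalities gives $\mathrm{Var}_\pi f\le x^{-4H-c\kappa}\mathcal E(f)$.

For the lower bound, start from a packed pile with one vacancy in row 1. Let $S$ be the set of configurations reachable from it without ever having five vacancies in rows $\le3+c_1$. By (A5) and (D1), that vacancy is present throughout $S$. Hence $x^{H+c}\le\pi(S)\le1/2$. By (12), $\mathcal E(1_S)\le x^{5H-c\kappa}$. The gap is therefore at most $x^{4H-c\kappa}$, which completes (I).

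**(G)** The main step towards (II) is to show that vacancies are removed one at a time. The energy released by one of them must be dissipated before it can pay for a deeper excursion.

*Let the initial state have no vacancy deeper than $d\ge R-1$, energy $E\le d+K+1$, and the floor at depth at least $d+R$. There is a time $t_d=x^{-4d-c\kappa}$ such that, with probability at least $1-cH^{-20}$, the energy falls below $K$ before $t_d$. With the same probability, up to time $t_d$ we have $E\le7d$ and no vacancy reaches depth $d+R-2$.*

No constant in the following argument depends on $a$, which is chosen last.

We have $\pi(\eta_0)\ge x^{d+c\kappa}$. By (12) and (13) there is $K'=c\kappa$ such that, at any given time, a vacancy deeper than $d+K'$ has probability at most $H^{-20}$. Configurations with $E\ge K$ and no such vacancy lie in $B_n$ with $n=W(d+K'+1)$. By (16) and (17), their expected share of $[0,t_d]$ is at most $3H^{-20}$ for a suitable $t_d$. So $E\ge K$ holds throughout $[0,t_d]$ with probability at most $4H^{-20}$.

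Again by (12) and (13), the energy exceeds $7d$ before $t_d$ with probability at most $x^{1.65d-c\kappa}$. Five vacancies appear together at depth $\ge d+r$ before $t_d$ with probability at most $x^{5r-c\kappa}$. Both are below $H^{-20}$ for a suitable integer $r$ of order $\kappa$ and for $a$ large. We exclude these two events.

Let $B$ be the set of configurations with $E\le7d$ and exactly four vacancies at depth $\ge d+r$, forming a mobile class, the highest of them at depth $d+r+c_1$. Call these four the *cluster*. Suppose a vacancy reaches depth $d+R-2$. By (D1) and (D2), the process must first visit $B$. The cluster must then descend entirely to depth $\ge d+R/2$ without any of its vacancies rising above depth $d+r+c_1$. We bound the number of visits to $B$, and then the probability of such a descent.

For $\eta\in B$, call the rows deeper than $d/4$ the *lower part*. It contains at most 28 vacancies, so it has at most $cN^{28}$ states. Let $\Sigma(\eta)$ be the sum of the depths of these vacancies. The path from $\eta$ has three stages:

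1. Drop the misaligned grains of the lower part.
2. Repeat the raising sequence of the cluster, treating the other vacancies as ghosts. Stop within $c$ rows of depth $d/4$, before any move comes within two rows of the upper part.
3. Drop all remaining misaligned grains, and pack on the row just beneath the cluster.

In stage 2 the cluster never falls more than $c$ rows below an earlier position, and a ghost moves only when it is within $c$ rows of the cluster. So no ghost sinks by more than $c$ rows. During stages 1 and 2 the energy thus stays below $E(\eta)+c$, and it ends below $E(\eta)-3d+c$. The upper part is unchanged, so a given $\zeta$ is visited in these stages by at most $cN^{28}$ paths.

In stage 3 the packing lemma keeps the energy below $E(\eta)-2d+c$. This outweighs the total number of paths, which by (12) is at most $cx^{-7d/20}$.

Finally, $E(\phi(\eta))\le\Sigma(\eta)-4d+c$, while $\sum_{\eta\in B}x^{E(\eta)-\Sigma(\eta)}\le cN^{28}$ by (11). Altogether

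$$A\le x^{-c\kappa},\qquad \epsilon\le x^{4d-c\kappa}. \tag{18}$$

By (16), the expected time spent in $B$ before $t_d$ is at most $x^{-c\kappa}$. Since jump rates are at most $5N$, the expected number of visits is also at most $x^{-c\kappa}$.

During a descent the cluster evolves as in the infinite crystal. This is a reversible chain whose total jump rate lies between $x$ and $c$. Starting from its state $\eta$ at the visit, it follows the raising sequence, and so ends the descent, with probability at least $x^c$. The expected number of excursions from $\eta$ is therefore at most $x^{-c}$.

By reversibility, one excursion visits a given state $\zeta$ with probability at most $cx^{E(\zeta)-E(\eta)-1}$. There are at most $c$ states through which the cluster can first reach depth $d+R/2$. Each has $E(\zeta)-E(\eta)\ge4(R/2-r)-c$.

The probability that some descent succeeds is thus at most $x^{2R-c\kappa}$. This is below $H^{-20}$ for $a$ large, and the claim is proved.

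**(H)** We now prove (II) and (III). Number the initial vacancies $v_1,\dots,v_m$ from the top. Let *pile $k$* be the pile obtained by filling $v_{k+1},\dots,v_m$. Its height lies between $H$ and $2H$, and in it $v_k$ has depth $d_k+O(1)$. By (A5), the true pile and pile $k$ evolve identically as long as no vacancy of pile $k$ comes within two rows of $v_{k+1}$.

Put $\sigma_0=0$, and let $\sigma_k$ be the first time after $\sigma_{k-1}$ at which pile $k$ has $E<K$. At time $\sigma_{k-1}$, pile $k$ satisfies the hypotheses of (G). Hence $\sigma_k-\sigma_{k-1}\le x^{-4d_k-c\kappa}$, and $v_{k+1}$ is not approached in this interval.

Conversely, at time $\sigma_{k-1}$ pile $k-1$ has $E<K$. By (D1), approaching $v_k$ requires four vacancies at depth at least $d_k-c$. By (12) and (13), this takes a time at least $x^{-4d_k+c\kappa}$, except with probability $H^{-20}$. Summing the failure probabilities over $k$, we find

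$$\xi(\sigma_k)=d_k+O(\kappa)\qquad\text{for all }k, \tag{19}$$

and $v_k$ does not move while $\xi(t)<d_k-c\kappa$.

For $\sigma_{k-1}\le t<\sigma_k$, the vacancies of the true pile are $v_{k+1},\dots,v_m$ together with those of pile $k$. Pile $k$ has $E\le cH$, so at most $cH/\ell\le cH^{1/4}$ of its vacancies lie in the lowest $H-\ell$ rows. The same bound holds from $\sigma_m$ to $T$, by (12) and (13). The $d_k$ are at least $R-1$ apart, so (19) gives (6). This proves (II).

In the random pile let $\beta_j\in\{0,1\}$ indicate the $j$th skipped site. Its overburden is $jR+O(1)$, and its row is at most $H-jR+H/WR+1$. For $s\ge1/R$, all those with $j>sH/R$ therefore lie in the lowest $H-\ell$ rows. Since $V\le WH$ always, (II) gives

$$V(T^s)=\sum_{j>sH/R}\beta_j+\delta,\qquad\langle\delta^2\rangle\le cH^{1/2}. \tag{20}$$

The sum has mean asymptotic to $(H/R)\int_s^1p$ and variance asymptotic to $(H/R)G(s)$. As $H/R\ge H^{4/5}$, the term $\delta$ is negligible. The $\beta_j$ are independent, so the covariance of $V(t)$ and $V(t')$ is asymptotic to $(H/R)G(s)$. This gives (7) and (8).

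Likewise $V_0-V(t)$ is the sum over $j\le sH/R$, up to $\delta$. For constant $p$ its covariance at the two times is asymptotic to $p(1-p)\xi(t')/R$. Dividing by $W^2\xi(t)\xi(t')$ and normalizing gives $\xi(t')/\xi(t)$, which is (9). This proves (III).

These results show where the ratio law comes from and where it stops. The front reads out the frozen disorder of the pile at constant speed in $\ln t$. By (20) and the central limit theorem, the expelled volume fluctuates like a Brownian motion in logarithmic time. This leads to (9), with $c_\infty=0$.

The bulk density, instead, is controlled by the part of the pile not yet read. For no profile is its correlation a function of $\ln t'/\ln t$ alone. At fixed $s'/s<1$, the ratio $G(s)/G(s')$ is positive but tends to zero as $s\to1$. The ratio law does return at small $s$ for a pile that is looser near the top. If $p(1-p)\propto\lambda^{-2}$ for $\lambda\ge s'$, then (7) equals $(s'/s)(1-s)/(1-s')$.

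For constant $p$, or in the limit of small $p$, (7) also gives the parameter-free relation $C(t,t')=[1-\langle\rho(t)\rangle]/[1-\langle\rho(t')\rangle]$. If it extended to poured piles, it would turn the inverse logarithmic compaction law of Ref. [1] into precisely (2), with $c_\infty=0$. We have not proved this extension.

The closest earlier analysis is that of Stadler, Luck and Mehta [7]. They found a logarithmically growing ordered layer, and correlations linear in its thickness, for non-interacting grains whose flip rates decay exponentially with depth by assumption. Here that dependence, with its coefficient, follows from excluded volume alone.

A slowly thickening dense layer was seen numerically by Barrat and Loreto [4]. The layer model of Ref. [3] suggested that relaxation lasts for a time $x^{-H}$, whereas (5) gives $x^{-4H}$. Aging has been proved for the East model [11], where there is no conservation law and the correlations form plateaus. Scaling in $\ln t'/\ln t$ was recently found in a constrained exclusion process, by simulation and through an effective coalescence model [12].

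Our results have definite limits. The width is fixed, and the ordered floor removes the competition between the two crystals that drives coarsening on a flat floor [13]. Results (II) and (III) require separated vacancies. By (A3) every pile at rest on our floor is a crystal with vacancies, but in a poured pile the vacancies are dense, and there only (I) is proved. The Ising frustrated lattice gas of Ref. [2] is not treated. The simulations of Ref. [2] also correspond to $\xi(t)$ of about one row, so they probe an earlier regime and are not contradicted.

In conclusion, the slow dynamics of deep Tetris piles is governed by chains of four vacancies, which must be carried down from the surface against gravity. They fix the relaxation time $e^{4H/\Gamma}$ and the front $(\Gamma/4)\ln t$. For piles with separated vacancies they give the aging function (7) in closed form, with no fitted parameter. Measuring the correlations of the compacted layer and of the bulk separately would distinguish the two laws (8) and (9).
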